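\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Core reduction in positive intermediate Ricci curvature]{Core Reduction for Singular Riemannian Foliations in Positive Intermediate Ricci Curvature}
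\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corro and Moreno proved that, in positive sectional curvature, a singular Riemannian foliation with a nontrivial pre-section has a leaf space with boundary. We show that for a pre-section of codimension $m$ it is enough to assume $\Ric_m>0$, and that this is optimal whenever the pre-section and the foliation have codimension at least two. We also give a sharp lower bound for the volume of the boundary. On compact manifolds we find the optimal intermediate Ricci condition for polar and for homogeneous foliations, and we show that it does not suffice for general foliations.
\end{abstract}

\maketitle

\section*{Introduction}

Symmetries of a positively curved manifold, whether they come from a group action or from a singular Riemannian foliation, are usually studied through the quotient. One of the first questions about this quotient is whether it has boundary. If it does, the distance to the boundary is concave, and this strongly restricts both the quotient and the manifold (see \cite{Wilking2006,GMP,GKW}). One would therefore like conditions which force boundary to appear.

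Wilking \cite{Wilking2006} found such a condition for isometric actions, namely a nontrivial principal isotropy group. An action of this kind reduces to its \emph{core} \cite{GS}, a proper totally geodesic submanifold which contains the normal spaces of the principal orbits that it meets. Submanifolds with this property were studied by Gorodski, Olmos and Tojeiro \cite{GOT} and by Magata \cite{Magata}, who defined them for foliations and called them \emph{pre-sections}. The sections of a polar foliation are the smallest examples. For representations, Gorodski and Lytchak \cite[Proposition~5.2]{GL} showed that any nontrivial reduction forces boundary. Corro and Moreno \cite{CM} then proved that a closed singular Riemannian foliation with a nontrivial pre-section, on a manifold of positive sectional curvature, has a leaf space with boundary. They combine Wilking's theorem on dual foliations \cite{Wilking2007} with an induction over infinitesimal foliations.

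A product of two spheres, foliated by one of its factors, shows that positive Ricci curvature would not be enough. This raises two questions: how much curvature is needed, and how much boundary is produced? Recall that $\Ric_k>0$ (respectively $\Ric_k\geq k$) means that $\sum_{i=1}^k\sec(v,e_i)$ is positive (respectively at least $k$) for all orthonormal vectors $v,e_1,\dots,e_k$. The condition becomes weaker as $k$ grows, and $k=1$ refers to sectional curvature. Throughout, $\FF$ is a singular Riemannian foliation of codimension $c\geq1$ on a complete connected manifold $M$ of dimension $n$. It is \emph{closed} if its leaves are compact, and then $M^*=M/\FF$ denotes the leaf space. We prove the following:

\begin{mtheorem}\label{T:A}
Let $\FF$ be closed, with a pre-section of codimension $m\geq1$. If $M$ has $\Ric_m>0$, then $\partial M^*\neq\emptyset$.
\end{mtheorem}

The proof needs neither that the pre-section is totally geodesic nor that the leaves are closed; see Theorem~\ref{T:general}. A uniform curvature bound gives a quantitative conclusion, which for $k=1$ strengthens the theorem of \cite{CM} under its own hypotheses. For a leaf $L$, put $\mu(L)=\dim\FF-\dim L$.

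\begin{mtheorem}\label{T:B}
Let $\FF$ be closed, with a pre-section of codimension $m$. If $M$ has $\Ric_k\geq k$ for some $1\leq k\leq m$, then
\[
\int_{\partial M^*}\mu\; d\vol_{c-1}\;\geq\;(m-k+1)\,\frac{2\vol(\Sp^{c-1})}{\vol(\Sp^{c})}\,\vol_c(M^*).
\]
Equality holds, with $k=1$, for the sections of any closed polar foliation of the unit sphere.
\end{mtheorem}

On a compact manifold, a large leaf space can make up for a small value of $m$.

\begin{mtheorem}\label{T:C}
Let $M$ be compact with $\Ric_k>0$, and let $\FF$ be closed, with a compact pre-section $N$ of codimension $m\geq1$. Then $\partial M^*\neq\emptyset$ in each of the following cases:
\begin{enumerate}[(a)]
\item $k\leq c-2m+2$;
\item $k\leq c$, and either $N$ is a section or $\FF$ has basic mean curvature.
\end{enumerate}
\end{mtheorem}

For polar foliations this leads to a bound in terms of the dimension alone:

\begin{mcorollary}\label{C:polar}
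Let $M^n$ be compact with $\Ric_{\lceil n/2\rceil}>0$. Then every closed polar foliation with $0<\dim\FF<n$ has a leaf space with boundary.
\end{mcorollary}

Orbits have basic mean curvature, so Theorems~\ref{T:A} and~\ref{T:C} also give:

\begin{mcorollary}\label{C:group}
Let a compact connected Lie group $G$ act isometrically, with cohomogeneity $c\geq1$, on a compact manifold $M$. Suppose that there is a compact pre-section of codimension $m\geq1$, for instance a proper core. If $M$ has $\Ric_{\max\{m,c\}}>0$, then $M/G$ has boundary.
\end{mcorollary}

Our last result shows that these hypotheses are needed.

\begin{mtheorem}\label{T:F}
In each of the following cases there is a closed foliation of codimension $c$, with a pre-section of codimension $m$, whose leaf space is a manifold without boundary.
\begin{enumerate}[(1)]
\item For all $m,c\geq2$: a polar homogeneous foliation of a complete manifold with $\Ric_{m+1}>0$.
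\item For all $m,c\geq2$: a polar homogeneous foliation of a compact manifold with $\Ric_{\max\{m,c\}+1}>0$.
\item For each $0\leq\alpha<1/2$, all sufficiently large $m$, and arbitrarily large $c$: a foliation of a compact manifold with $\Ric_{c-\lceil\alpha m\rceil}>0$, where the pre-section is compact.
\end{enumerate}
\end{mtheorem}

Thus Theorem~\ref{T:A} and Corollary~\ref{C:group} are optimal for all $m,c\geq2$, and Corollary~\ref{C:polar} is optimal for all $n\geq4$. By (3), the bound $k\leq c$ which holds for group actions is false for general foliations, and a loss linear in $m$ in Theorem~\ref{T:C}(a) cannot be avoided. Two questions remain open. We do not determine the best constant in this loss, which lies between $1/2$ and $2$. Also, for $m=1$ we do not know whether $\Ric_2>0$ suffices when $M$ is not compact.

Theorems~\ref{T:A} and~\ref{T:B} rest on Wilking's transversal Jacobi equation, used much as in \cite{Wilking2007}, and on the description of the horizontal geodesic flow by Lytchak and Thorbergsson \cite{LT}. The idea of detecting boundary by counting focal points along a generic geodesic appears in \cite{GL}. Theorem~\ref{T:C}(a) uses Wilking's connectedness lemma \cite{Wilking2003}, and (b) is a weighted version of the integral formulas of Ranjan and Walczak \cite{Ranjan,Walczak}. The metrics in Theorem~\ref{T:F}(1) are of the type introduced by Nabonnand \cite{Nabonnand}, and the last step in (3) is a form of Cheeger's deformation \cite{Cheeger}.

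\section{Preliminaries}

In this section we fix notation and state the results on horizontal geodesics and Jacobi fields that we use. General references are \cite{Molino,LT}.

\subsection{Singular Riemannian foliations}

We write $L_p$ for the leaf through $p$, and call a vector \emph{horizontal} if it is normal to the leaf through its foot point. The tangent spaces of the leaves are spanned by smooth vector fields, and a geodesic which is horizontal at one time is always horizontal. The leaves of maximal dimension form the open dense connected set $M_{\reg}$. The remaining points are divided, by the dimension of their leaves, into \emph{singular strata}, which are submanifolds of positive codimension.

A singular stratum is a \emph{wall} if the foliation induced on it has codimension $c-1$. Equivalently, the infinitesimal foliation normal to the stratum consists of concentric spheres. If $\FF$ is closed, the tangent cone of $M^*$ at a point of a wall is $(\R^{c-1}/\Gamma)\times[0,\infty)$ for a finite group $\Gamma$. Hence \emph{every wall projects into $\partial M^*$}.

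If $\FF$ is closed, the regular leaves without holonomy are called \emph{principal}. They are the fibers of a Riemannian submersion $M_0\to M_0^*$, where $M_0^*\subset M^*$ is open, convex and of full measure. The foliation has \emph{basic mean curvature} if the mean curvature vectors of the regular leaves descend to local quotients.

\subsection{Horizontal geodesics}

All geodesics have unit speed. A horizontal geodesic $\gamma\colon\R\to M$ with $\gamma(0)\in M_{\reg}$ is \emph{generic} if it meets no singular strata other than walls. We need the following facts from \cite{LT}.

\begin{enumerate}[(H1)]
\item If two horizontal vectors over $M_{\reg}$ have the same image in a local quotient, their geodesics lie in the same leaf at every time \cite[Proposition~4.3]{LT}. Almost every unit vector of a local quotient defines generic geodesics \cite[Lemma~4.1]{LT}.
\item Let $\gamma$ be horizontal with $\gamma(0)\in M_{\reg}$. Let $\VV$ be the space of Jacobi fields of variations through horizontal geodesics $\gamma_s$ with $\gamma_s(t)\in L_{\gamma(t)}$ for all $t$. Then $\dim\VV=\dim\FF$, and $\{J(t)\mid J\in\VV\}=T_{\gamma(t)}L_{\gamma(t)}$ for all $t$ \cite[Section~4.5]{LT}. In particular, $\gamma$ is singular only at a discrete set of times.
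\item If $\FF$ is closed, horizontal geodesics project to a flow, defined almost everywhere on the unit tangent bundle $UM_0^*$, which preserves the Liouville measure \cite[Theorem~1.6]{LT}. Near a wall the local quotient is the quotient of a Riemannian manifold by a reflection, and this flow is the billiard flow \cite[Section~4.2]{LT}.
\end{enumerate}

The \emph{crossing number} of $\gamma$ on an interval $I$ is
\[
\crs(\gamma,I)=\sum_{t\in I}\mu(L_{\gamma(t)})=\sum_{t\in I}\dim\{J\in\VV\mid J(t)=0\}.
\]
The flux of the Liouville measure through a wall, per unit of volume, is the volume $\omega_{c-1}=\vol(\Sp^c)/2\pi$ of the unit ball in $\R^{c-1}$. So if $M$ is compact and $\FF$ is closed, (H1) and (H3) give Santal\'o's formula
\begin{equation}\label{E:Santalo}
\int_{UM_0^*}\crs(\gamma_v,[0,\pi])\,dv=\frac{\vol(\Sp^c)}{2}\int_{\partial M^*}\mu\;d\vol_{c-1},
\end{equation}
where $\gamma_v$ is any horizontal geodesic whose initial vector projects to $v$.

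\subsection{The transversal Jacobi equation}

For a tangent vector $x$, put $R_x=R(\cdot,x)x$. Given $\gamma$ as in (H2), let $\Lambda\supset\VV$ be the space of Jacobi fields of variations through geodesics leaving $L_{\gamma(0)}$ perpendicularly. It has dimension $n-1$, and $\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle$ on $\Lambda$. For a subspace $\WW\subset\Lambda$, set
\begin{equation}\label{E:bar}
\overline{\WW}(t)=\{J(t)\mid J\in\WW\}\oplus\{J'(t)\mid J\in\WW,\ J(t)=0\}.
\end{equation}
The sum is orthogonal, its second term vanishes for $t$ outside a discrete set, and $\overline{\WW}$ is a smooth bundle of rank $\dim\WW$. Let $E$ be its orthogonal complement in $(\gamma')^\perp$, and let $\ell$ be the rank of $E$.

By \cite[Theorem~9]{Wilking2007}, the projections to $E$ of the fields in $\Lambda$ form a self-adjoint family of solutions of a Jacobi equation on $E$. The curvature operator of this equation is the compression of $R_{\gamma'}$ to $E$, plus a positive semidefinite term. Suppose that $\ell\geq1$ and that these projections span $E(t)$ for all $t$ in an interval $I$. Then their Riccati operator is smooth on $I$, and its trace divided by $\ell$ is a function $u$ with
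\begin{equation}\label{E:Riccati}
u'+u^2+\tfrac1\ell\tr_E R_{\gamma'}\leq0\qquad\text{on }I.
\end{equation}

\section{Reductions of the foliation}

We first show that a horizontal geodesic in a pre-section must cross singular leaves unless the curvature normal to the pre-section is small. We then describe what happens when there are no walls to cross.

\subsection{Pre-sections}

We use the definition of \cite{Magata,CM}.

\begin{definition}\label{D:pre}
A \emph{pre-section} is a connected, complete, embedded, totally geodesic submanifold $N\subset M$ which meets all leaves and satisfies
\begin{equation}\label{E:C}
\nu_pN\subset T_pL_p\qquad\text{for all }p\in N\cap M_{\reg}.
\end{equation}
It is a \emph{section} if $\dim N=c$.
\end{definition}

Condition \eqref{E:C} says that $T_pN$ contains the horizontal space. So a horizontal geodesic through a regular point of $N$ stays in $N$. Theorem~\ref{T:A} uses only this property.

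\begin{definition}
A nonempty immersed submanifold $N\subset M_{\reg}$ is \emph{horizontally saturated} if every horizontal geodesic segment in $M_{\reg}$ which starts in $N$ is a smooth curve in $N$.
\end{definition}

Such an $N$ satisfies \eqref{E:C}, and so it maps submersively to local quotients. By (H1), generic geodesics are dense among the horizontal geodesics starting in $N$. The regular part of a pre-section is horizontally saturated.

\begin{prop}\label{P:key}
Let $N$ have codimension $m$, and let $\gamma\colon\R\to M$ be a horizontal geodesic with $p=\gamma(0)\in N\cap M_{\reg}$. Assume that $N$ is a pre-section, or that $N$ is horizontally saturated and $\gamma$ lies in $M_{\reg}$. If $I$ is an interval with $\crs(\gamma,I)<m$, then \eqref{E:Riccati} has a smooth solution on $I$ for some subbundle $E\subset\nu N$ along $\gamma$ of rank $\ell\geq m-\crs(\gamma,I)$.
\end{prop}

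\begin{proof}
Let $\WW_0=\{J\in\Lambda\mid J(0)\in T_pN\}$. By \eqref{E:C}, $N$ is transversal to $L_p$. Hence $\WW_0$ has codimension $m$ in $\Lambda$, and its elements come from variations through horizontal geodesics starting in $L_p\cap N$. On each compact interval, those close to $\gamma$ stay in $N$. So the fields in $\WW_0$ are everywhere tangent to $N$. Comparing ranks, we get $\overline{\WW_0}(t)=T_{\gamma(t)}N\cap\gamma'(t)^\perp$ outside a discrete set, and then for all $t$ by continuity. In the same way, \eqref{E:C} and (H2) give
\begin{equation}\label{E:nuV}
\nu_{\gamma(t)}N\subset\overline{\VV}(t)\qquad\text{for all }t.
\end{equation}

Let $\WW$ be spanned by $\WW_0$ and by the fields of $\VV$ which vanish somewhere in $I$. The complement $E$ of $\overline{\WW}$ lies in $\nu N$ and has rank $\ell\geq m-\crs(\gamma,I)$. Fix $t\in I$. Then $E(t)\subset\overline{\VV}(t)$ by \eqref{E:nuV}. If $J\in\VV$ vanishes at $t$, then $J\in\WW$, so $J'(t)\perp E(t)$. Since the sum \eqref{E:bar} is orthogonal, it follows that $E(t)\subset\{J(t)\mid J\in\VV\}$. Thus the projections of $\Lambda$ span $E(t)$, and \eqref{E:Riccati} holds.
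\end{proof}

\subsection{Pre-sections in the absence of walls}

Let $N$ be a pre-section. For $p\in N\cap M_{\reg}$ and a horizontal vector $x$ at $p$, define a symmetric endomorphism $S_x$ of $\nu_pN$ by
\[
\langle S_xw,w'\rangle=-\langle\mathrm{II}(w,w'),x\rangle,
\]
where $\mathrm{II}$ is the second fundamental form of $L_p$. Since $N$ is totally geodesic and contains the horizontal spaces, $\langle\mathrm{II}(v,w),x\rangle=0$ for $v\in T_p(L_p\cap N)$ and $w\in\nu_pN$. So along a horizontal geodesic $\gamma$ through $p$, the $\nu N$-component $Y$ of any $J\in\VV$ is a Jacobi field which satisfies $Y'=S_{\gamma'}Y$ at regular times. At these times the fields $Y$ span $\nu N$, and therefore $S=S_{\gamma'}$ satisfies
\begin{equation}\label{E:S}
S'+S^2+R_{\gamma'}|_{\nu N}=0 .
\end{equation}

Part (ii) of the next lemma is implicit in the proof in \cite{CM}. We give a different argument, which also applies when $N$ is only immersed.

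\begin{lemma}\label{L:sat}
Let $M$ be compact with $\sec\geq-a^2$, where $a>0$. Suppose that $\FF$ has no walls, and let $N$ be a pre-section. Then:
\begin{enumerate}[(i)]
\item $\|S_x\|\leq a|x|$ for all horizontal vectors $x$ at regular points of $N$;
\item $\nu_qN\subset T_qL_q$ for all $q\in N$. Hence every horizontal geodesic which meets $N$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Green's estimate \cite{Green}. A generic geodesic in $N$ stays in $M_{\reg}$, so \eqref{E:S} holds on all of $\R$. For a parallel unit field $w$ normal to $N$, the function $\varphi=\langle Sw,w\rangle$ satisfies $\varphi'+\varphi^2\leq a^2$. As it does not blow up in either direction, $|\varphi|\leq a$. Since generic geodesics are dense, (i) follows.

(ii) Suppose first that $q$ is singular and is a limit of regular points $p_i\in N$. Let $q_i$ be the point closest to $p_i$ in a small neighborhood of $q$ in $L_q$. The short geodesic from $p_i$ to $q_i$ is horizontal, so it lies in $N$. Along it, suppose that $J\in\VV$ vanishes at $q_i$. By (i) and continuity, its normal component satisfies $|Y'|\leq a|Y|$ everywhere. Hence $Y\equiv0$, and $J'$ is tangent to $N$. Now \eqref{E:bar}, \eqref{E:nuV} and (H2) give $\nu_{q_i}N\subset T_{q_i}L_q$. In the limit, $\nu_qN\subset T_qL_q$.

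It follows that $N$ is transversal to all leaves near $q$, and hence to the singular strata. So regular points are dense in a neighborhood of $q$ in $N$. The closure of $N\cap M_{\reg}$ in $N$ is therefore open, and it equals $N$ because $N$ is connected.
\end{proof}

\begin{prop}\label{P:fiber}
Let $M$ be compact, let $\FF$ be closed and without walls, and let $N$ be a compact pre-section. Then for every leaf $L$, the inclusions $L\cap N\to L$ and $N\to M$ have weakly equivalent homotopy fibers.
\end{prop}

\begin{proof}
By a \emph{tube} we mean an open distance tube $U$ around a leaf $L$, so thin that it is a tubular neighborhood and the closest point projection $\rho\colon U\to L$ is a submersion on every leaf in $U$. By Lemma~\ref{L:sat}(ii), $U\cap N=\rho^{-1}(L\cap N)$, and the radial homotopy retracts the pair $(U,U\cap N)$ onto $(L,L\cap N)$.

Let $U'\subset U$ be tubes around $L'$ and $L$. Up to homotopy equivalence, the inclusion of $(U',U'\cap N)$ in $(U,U\cap N)$ is the map
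\[
\rho\colon(L',L'\cap N)\to(L,L\cap N).
\]
Here $L'\to L$ is a fiber bundle, since $L'$ is compact, and $L'\cap N$ is the preimage of $L\cap N$. So the square formed by $U'\cap N$, $U\cap N$, $U'$ and $U$ is homotopy cartesian.

The tubes cover $M$, and every finite intersection of tubes is a union of tubes. By \cite[Proposition~4.6]{DI}, $M$ and $N$ are therefore weakly equivalent to the homotopy colimits of the diagrams $\{U\}$ and $\{U\cap N\}$, indexed by inclusion. Puppe's theorem (\cite{Puppe}, see also \cite[Theorem~1.4]{Rezk}) says that if all the squares of a map of diagrams are homotopy cartesian, then so are the squares formed with the homotopy colimits. Hence $U\cap N\to U$ and $N\to M$ have weakly equivalent homotopy fibers.
\end{proof}

\section{Proofs of Theorems~\ref{T:A} and~\ref{T:B}}

Since walls project into the boundary, Theorem~\ref{T:A} is a special case of the following statement, in which the leaves need not be closed.

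\begin{theorem}\label{T:general}
Let $N\subset M_{\reg}$ be horizontally saturated, of codimension $m\geq1$. Suppose that $\tr_{\nu N}R_x>0$ for all unit horizontal vectors $x$ at points of $N$. Then $\FF$ has a wall.
\end{theorem}

\begin{proof}
Suppose not, and choose a generic geodesic $\gamma$ starting in $N$. It stays in $M_{\reg}$, so $\crs(\gamma,\R)=0$. Proposition~\ref{P:key}, with $I=\R$, gives $E=\nu N$ and a smooth function $u$ with $u'<-u^2$ on $\R$. Such a function is nonzero somewhere, and it then blows up in finite forward or backward time. This is a contradiction.
\end{proof}

As a by-product, Wilking's theorem on horizontal connectivity \cite[Theorem~1]{Wilking2007} holds inside the regular part when there are no walls.

\begin{cor}
If $M$ has positive sectional curvature and $\FF$ has no walls, then any two regular points are joined by a piecewise smooth horizontal curve in $M_{\reg}$.
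\end{cor}

\begin{proof}
The points that can be reached in this way from a given point form an immersed submanifold \cite[Proposition~2.1]{Wilking2007}, which is horizontally saturated. By Theorem~\ref{T:general} it is open. These sets partition the connected manifold $M_{\reg}$, so there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Myers' theorem, $M$ is compact. The pre-section $N$ meets all leaves, so for each $v\in UM_0^*$ we may choose $\gamma_v$ in $N$. We claim that
\[
\crs(\gamma_v,[0,\pi])\geq m-k+1.
\]
Otherwise Proposition~\ref{P:key} gives a bundle $E$ of rank $\ell\geq k$, so that $\tr_ER_{\gamma'}\geq\ell$, and a smooth solution of $u'+u^2+1\leq0$ on $[0,\pi]$. Then $\arctan u$ decreases by at least $\pi$, which is impossible. The total measure of $UM_0^*$ is $\vol(\Sp^{c-1})\vol_c(M^*)$, so the inequality follows from \eqref{E:Santalo}.

For a polar foliation of the unit sphere, $\VV$ has a basis of fields $(\cos t-\lambda_i\sin t)e_i(t)$, where the $e_i$ are parallel and orthonormal and the $\lambda_i$ are principal curvatures. Each of these vanishes exactly once in $[0,\pi]$. So the crossing number is always $\dim\FF=m$, and equality holds.
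\end{proof}

\section{Proof of Theorem~\ref{T:C}}

In both parts we assume that $\FF$ has no walls and derive a contradiction.

\begin{proof}[Proof of Theorem~\ref{T:C}(a)]
The connectedness lemma for $\Ric_k>0$ states that the inclusion of a compact totally geodesic submanifold of codimension $m$ is $(n-2m+2-k)$-connected (\cite[Remark~2.4]{Wilking2003}, see also \cite[Theorem~2.5]{KM}). Under our hypothesis this number is at least $f=n-c$. Let $L$ be a regular leaf, so that $\dim L=f$. By Proposition~\ref{P:fiber}, the inclusion $L\cap N\to L$ is $f$-connected. Hence $H_f(L\cap N;\mathbb Z_2)$ surjects onto $H_f(L;\mathbb Z_2)\neq0$. This is impossible, since $L\cap N$ is a manifold of dimension $f-m<f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(b)]
Put $\sigma=0$ if $N$ is a section, and $\sigma=1$ otherwise. Let $D$ be the set of unit horizontal vectors at points of $N\cap M_0$. It fibers over $UM_0^*$, with compact fibers $L\cap N$. Define a measure $\lambda$ on $D$ by giving each fiber its Riemannian measure divided by $\vol(L)^\sigma$, and integrating over the Liouville measure. Let $\phi_t$ be the geodesic flow, which is defined almost everywhere on $D$, and set
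\[
u(x)=\tr S_x,\qquad\Delta_t(x)=\exp\int_0^tu(\phi_sx)\,ds .
\]

Consider a horizontal geodesic segment of length $t$ in $M_{\reg}$, joining principal leaves $L$ and $L_t$. The horizontal geodesics with the same projection define a diffeomorphism $h\colon L\to L_t$ which maps $L\cap N$ onto $L_t\cap N$. Its differential sends $J(0)$ to $J(t)$ for $J\in\VV$. Since $Y'=SY$, the Jacobian of $h$ at a point of $L\cap N$ is $\Delta_t$ times the Jacobian of $h|_{L\cap N}$. If $\sigma=1$, the mean curvature is basic, so the Jacobian of $h$ is constant and equals $\vol(L_t)/\vol(L)$. If $\sigma=0$, the fibers carry counting measure, which $h$ preserves. Together with (H3), this gives in both cases
\[
\phi_t^*\lambda=\Delta_t^{-\sigma}\lambda .
\]

By Lemma~\ref{L:sat}(i), the same computation shows that the masses of the fibers over $L$ and $L_t$ differ by a factor of at most $e^{mat}$. Since $M_0^*$ is convex and bounded, $\lambda$ is finite. Moreover, $u$ and its derivative along the flow are bounded, by Lemma~\ref{L:sat}(i) and \eqref{E:S}. We may thus differentiate the identity $\int_D(u\circ\phi_t)\Delta_t^{-\sigma}d\lambda=\int_Du\,d\lambda$ at $t=0$, and \eqref{E:S} yields
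\[
\int_D\big(\tr_{\nu N}R_x+\tr S_x^2+\sigma u(x)^2\big)\,d\lambda(x)=0 .
\]
On the other hand, $\lambda$ is rotation invariant on the horizontal sphere at each point. The mean of $\tr_{\nu N}R_x$ over this sphere is $\frac1c\sum_{i,j}\sec(w_j,x_i)$, where $(x_i)$ and $(w_j)$ are orthonormal bases of the horizontal space and of $\nu N$. It is positive because $\Ric_c>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:polar}]
Suppose that there are no walls. Lemma~\ref{L:sat}(ii), applied to the immersed sections, shows that every leaf has codimension $c$. So $\FF$ is regular, and the sections form a totally geodesic foliation orthogonal to it. By a theorem of Blumenthal and Hebda \cite{BH}, the universal cover of $M$ is then diffeomorphic to a product whose factors are the lifted leaves and the lifted sections. This cover is compact by Myers' theorem. Thus the lifted foliation is closed, has a compact embedded section of codimension $m=n-c\geq1$, and has a closed manifold as its leaf space. As $\max\{m,c\}\geq\lceil n/2\rceil$, this contradicts Theorem~\ref{T:A} or Theorem~\ref{T:C}(b).
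\end{proof}

\section{Proof of Theorem~\ref{T:F}}

\subsection{Polar examples}

Both examples are foliated by the orbits $\Sp^m$ of $\SO(m+1)$, and the other factor is a section. We use an elementary observation. Let $u=u_1+u_2\in\R^c\oplus\R^m$ be a unit vector, and let $\Pi\perp u$ be a subspace of dimension at least $2$. Suppose that
\begin{equation}\label{E:mixed}
u_1\wedge e_1=0\quad\text{and}\quad u_2\wedge e_2=0\qquad\text{for all }e=e_1+e_2\in\Pi.
\end{equation}
Then either $u\in\R^c$ and $\Pi\subset\R^m$, or $u\in\R^m$ and $\Pi\subset\R^c$. Indeed, if $u_1$ and $u_2$ are both nonzero, then $\Pi$ lies in the line of their span which is normal to $u$. In particular, the round product $\Sp^c\times\Sp^m$ has $\Ric_{\max\{m,c\}+1}>0$. This well-known fact proves (2).

For (1), take on $\R^c\times\Sp^m$ the complete metric
\[
dr^2+a(r)^2g_{\Sp^{c-1}}+h(r)^2g_{\Sp^m},\qquad a=r(1+r^2)^{-1/8},\quad h=(1+r^2)^{-\varepsilon},
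\]
where $0<\varepsilon\leq1/8$. Its curvature operator is diagonal in an adapted frame, and its eigenvalues satisfy
\[
-\frac{a''}{a},\ \ \frac{1-a'^2}{a^2},\ \ \frac{1-h'^2}{h^2}\ \geq\ \frac{1}{6(1+r^2)},
\]
\[
-\frac{a'h'}{ah}\geq\frac{3\varepsilon}{2(1+r^2)},\qquad-\frac{h''}{h}\geq-\frac{5\varepsilon}{2(1+r^2)} .
\]
After multiplication by $(1+r^2)/\varepsilon$, the curvature operator is thus bounded below by a model operator which does not depend on $r$. The model equals $1/(6\varepsilon)$ on $\Lambda^2\R^c\oplus\Lambda^2\R^m$. It equals $-5/2$ on $\partial_r\wedge\R^m$, and $3/2$ on the remaining mixed bivectors.

Let $\Pi\perp u$ have dimension $m+1$. If \eqref{E:mixed} holds, then $u\in\R^m$ and $\Pi\subset\R^c$, so the curvature sum of the model is at least $3m/2-5/2>0$. If \eqref{E:mixed} fails, the coefficient of $1/(6\varepsilon)$ in this sum is positive. The pairs $(u,\Pi)$ form a compact set, so all the sums are positive when $\varepsilon$ is small. This proves (1).

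\subsection{Enlarging a manifold with symmetry}

For (3) we first reduce the problem to a condition on the directions normal to the orbits of a group. For a quadratic form $q$ on a Euclidean space and an integer $\ell\geq1$, let $\tr^\ell q$ be the trace of $q$ minus the sum of the positive parts of its $\ell-1$ largest eigenvalues. This is a continuous function of $q$, and it does not change if zero eigenvalues are added.

\begin{lemma}\label{L:stab}
Let $G\subset\SO(j_0)$ be a compact group acting isometrically on a compact manifold $W$. Suppose that $\tr^\ell R_v>0$ for all unit vectors $v$ normal to an orbit. Then for all large $j$ there is a bi-invariant metric on $P=\SO(j)$ such that $M=(P\times W)/G$ has $\Ric_k>0$ for $k=\dim M-\ell$.
\end{lemma}

\begin{proof}
Give $P$ the metric $-\frac{\tau^2}{2}\tr XY$, for which $0\leq\sec\leq\tau^{-2}$ and $\Ric=\tau^{-2}(j-2)/2$. In the left trivialization of $TP$, the normal space of a $G$-orbit in $P\times W$ is the orthogonal sum
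\[
H=(\mathfrak g^\perp\times0)\oplus\{(\Xi w,w)\mid w\in T_zW\}.
\]
Here $\Xi\colon TW\to\mathfrak g$ is linear on fibers, does not depend on $j$, and vanishes exactly on the vectors normal to orbits. Its norm tends to $0$ uniformly as $\tau\to\infty$.

For $v\in T_zW$, let $F(v)$ be $\tr^\ell$ of the form $\langle R_vw,w\rangle$ with respect to the norm $|w|^2+|\Xi w|^2$. The function $F$ is continuous and homogeneous of degree $2$. By hypothesis, we can fix $\tau$ so large that $F(v)>0$ whenever $v\neq0$ and $\Xi v=0$. By compactness there is then a constant $K>0$ with
\[
F(v)+K|\Xi v|^2>0\qquad\text{for all }v\neq0 .
\]

Let $u=(X,v)\in H$ be a unit vector, and let $\Pi\perp u$ have codimension $\ell$ in $H$. By O'Neill's formula, the corresponding curvature sum in $M$ is at least $\tr_\Pi q_P+\tr_\Pi q_W$, where $q_P(Y,w)=\langle R_XY,Y\rangle$ and $q_W(Y,w)=\langle R_vw,w\rangle$. The complement of $\Pi$ in $H$ is spanned by $u$, on which $q_W$ vanishes, and by $\ell-1$ further vectors. Hence $\tr_\Pi q_W\geq F(v)$. As $\Pi$ has codimension $\ell+\dim G$ in the tangent space of $P\times W$, we also have
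\[
\tr_\Pi q_P\geq\tau^{-2}\Big(\frac{j-2}{2}-\ell-\dim G\Big)|X|^2\geq K|X|^2
\]
for large $j$. Since $|X|\geq|\Xi v|$, and $X\neq0$ if $v=0$, the sum is positive.
\end{proof}

\subsection{Compact examples}

We now construct a cohomogeneity one manifold $W$ to which Lemma~\ref{L:stab} applies. Fix $0\leq\alpha<1/2$.

\smallskip
\emph{Step 1: the form of the metric.} Let $V_p$ be the manifold of orthonormal pairs $(x,y)$ in $\R^{p+1}$. Write $dx=\theta y+\xi$ and $dy=-\theta x+\zeta$, where the $1$-forms $\xi$ and $\zeta$ take values in $\{x,y\}^\perp$. For a function $\beta(s)$ we have
\[
d(\cos\beta\,x+\sin\beta\,y)=(\theta+\beta'ds)(\cos\beta\,y-\sin\beta\,x)+\cos\beta\,\xi+\sin\beta\,\zeta .
\]
Put $r=\lfloor m/2\rfloor$. On $(0,T)\times V_m\times V_{r+1}$, with the indices $0$ and $1$ referring to the last two factors, consider the metric
\[
ds^2+\sum_{i=0}^1\big(a_i^2|\xi_i|^2+b_i^2|\zeta_i|^2\big)+\sum_{i,j=0}^1\Gamma_{ij}\theta_i\theta_j,\qquad(\Gamma_{ij})=(\delta_{ij}-\beta_i'\beta_j')^{-1}.
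\]
Here $a_i,b_i,\beta_i$ are functions of $s$ such that
\begin{equation}\label{E:subm}
\frac{\cos^2\beta_i}{a_i^2}+\frac{\sin^2\beta_i}{b_i^2}=1,\qquad\beta_0'^2+\beta_1'^2<1 .
\end{equation}
The forms $\theta_i+\beta_i'ds$ and the components of $\cos\beta_i\,\xi_i+\sin\beta_i\,\zeta_i$ are then orthonormal. So the map
\[
\Phi=(\cos\beta_i\,x_i+\sin\beta_i\,y_i)_{i=0,1}
\]
is a Riemannian submersion onto $\Sp^m\times\Sp^{r+1}$. It is equivariant for the isometric action of $G=\SO(m+1)\times\SO(r+2)$.

\smallskip
\emph{Step 2: the functions.} None of the following choices depends on $m$. Choose $T$ and a smooth convex function $\psi\colon[0,T]\to[0,\pi/2]$ with these properties: $\psi=0$ on $[0,2]$; $\psi'>0$ on $(2,T]$; $\psi'\leq1/2$ wherever $\psi\leq\pi/4$; and $\psi=\pi/2-(T-s)$ near $T$. Note that $T>4$. Put $a_0=\cos\psi$, so that $-a_0''/a_0\geq\psi'^2$.

Choose a smooth concave function $b$ with $b=s$ near $0$ and $b=\sqrt2$ on $[2,T]$. For a small $\eta>0$, put
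\[
b_0=(1-\eta)\,b+\eta\,\frac{2T}{\pi}\sin\frac{\pi s}{2T}.
\]
Define $\beta_0=0$ on $[0,2]$, and $\tan\beta_0=b_0(b_0^2-1)^{-1/2}\tan\psi$ on $[2,T]$. Then $\beta_0$ is smooth and solves the first equation of \eqref{E:subm}. For $\eta=0$ we would have $\beta_0'=\sqrt2\,\psi'/(1+\sin^2\psi)\leq2\sqrt2/3$, so $|\beta_0'|<1$ for small $\eta$. Fix such an $\eta$. There is then $\delta>0$ with
\[
-b_0''/b_0\geq\delta\ \text{ on }(0,T],\qquad-a_0''/a_0\geq\delta\ \text{ on }[3,T).
\]

Finally, choose a smooth function $h$ which is even at $0$, is constant near $T$, and has $h''<0$ on $[0,3]$. Put $a_1=2h$ and $b_1=h/2$. If $h$ is sufficiently $C^2$-close to $1$, the first equation of \eqref{E:subm} defines a smooth function $\beta_1$ with values in $(0,\pi/2)$, the inequality in \eqref{E:subm} holds on $[0,T]$, and
\[
|h''/h|\leq\tfrac12\big(\tfrac12-\alpha\big)\delta .
\]
Fix such an $h$, and choose $0<\delta'\leq\delta$ with $-h''/h\geq\delta'$ on $[0,3]$.

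\smallskip
\emph{Step 3: closing up.} At $s=0$ we collapse $y_0$, using $(x_0,sy_0)\in T\Sp^m$ as a coordinate. Near this end we have $a_0=\Gamma_{00}=1$ and $\beta_0=\Gamma_{01}=0$. The function $b_0$ is odd with $b_0'(0)=1$, while $h$, $\beta_1$ and $\Gamma_{11}$ are even. So the metric and $\Phi$ extend smoothly over $W_0=\{s=0\}\cong\Sp^m\times V_{r+1}$, which has codimension $m$. Near $W_0$, the reflection $y_0\mapsto-y_0$ is an isometry which preserves $\Phi$. Hence $W_0$ is totally geodesic and $d\Phi$ vanishes on $\nu W_0$.

At $s=T$ we collapse $x_0$, using $(y_0,v)\in T\Sp^m$ with $v=tx_0$ and $t=T-s$. Near this end $h$ and $\beta_1$ are constant, $a_0=\sin t$, and $b_0$ is even in $t$. From $\cot\beta_0=(1-b_0^{-2})^{1/2}\tan t$ we see that $\pi/2-\beta_0$ is odd in $t$, and that $\Gamma_{00}=(1-\beta_0'^2)^{-1}$ is even and equals $b_0^2$ at $t=0$. The part of the metric with index $0$ is therefore the smooth tensor
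\[
dt^2+\sin^2t\,|\xi_0|^2+b_0^2|dy_0|^2+\frac{\Gamma_{00}-b_0^2}{t^2}\langle v,dy_0\rangle^2 .
\]
The first component of $\Phi$ is $(t^{-1}\cos\beta_0)\,v+\sin\beta_0\,y_0$, which is also smooth.

We obtain a compact connected $G$-manifold $W$ of dimension $2m+2r+1$, and an equivariant Riemannian submersion $\Phi\colon W\to\Sp^m\times\Sp^{r+1}$. Its fibers have dimension $m+r$, and they are connected because the base is simply connected.

\smallskip
\emph{Step 4: curvature normal to the orbits.} The unit vectors normal to orbits are $\pm\partial_s$ and their limits. On $\partial_s^\perp$, the operator $R_{\partial_s}$ has the eigenvalues $-a_0''/a_0$ and $-b_0''/b_0$, each with multiplicity $m-1$, and $-h''/h$ with multiplicity $2r$. Its two other eigenvalues depend only on $\Gamma$, so they are bounded in absolute value by a constant $C$ independent of $m$. Put
\[
\ell=m+r+\lceil\alpha m\rceil,\qquad\text{so that}\qquad2m-1-\ell\geq\big(\tfrac12-\alpha\big)m-2 .
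\]

On $(0,3]$, at least $m-1+2r\geq2m-2$ eigenvalues are at least $\delta'$, and all but two of the rest are nonnegative. Hence, for large $m$,
\[
\tr^\ell R_{\partial_s}\geq(2m-1-\ell)\delta'-2C .
\]
On $[3,T)$, there are $2m-2$ eigenvalues which are at least $\delta$. Since $2r\leq m$, we get
\[
\tr^\ell R_{\partial_s}\geq(2m-1-\ell)\delta-\tfrac12\big(\tfrac12-\alpha\big)m\delta-2C .
\]
Both bounds are positive for large $m$, and they pass to the limits at $s=0$ and $s=T$.

\smallskip
\emph{Step 5: conclusion.} Take $P=\SO(j)$ as in Lemma~\ref{L:stab}. Then $\Phi$ induces a Riemannian submersion
\[
M=(P\times W)/G\longrightarrow B=(P\times\Sp^m\times\Sp^{r+1})/G
\]
between closed manifolds, with connected fibers of dimension $m+r$. The fibers form a closed foliation with leaf space $B$, and $c=\dim B$ tends to infinity with $j$. The submanifold $N=(P\times W_0)/G$ is compact, connected, totally geodesic and of codimension $m$. It meets all fibers, since $\Phi(W_0)$ is the whole base. Its normal vectors are the images of the vectors $(0,w)$ with $w\in\nu W_0$, and these are tangent to the fibers. So $N$ is a pre-section. By Lemma~\ref{L:stab}, $M$ has $\Ric_k>0$ for
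\[
k=\dim M-\ell=c-\lceil\alpha m\rceil .
\]
This proves (3) and completes the proof of Theorem~\ref{T:F}. \qed

\end{document}
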